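\documentclass[a4paper,10pt]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\vc}{v_c}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the well-posedness of the $\GW^0$ equations\\ for molecules in the perturbative regime}
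\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Canc\`es, Gontier and Stoltz proved that, at small coupling, the $\GW^0$ equations of a molecule have a unique solution near the non-interacting Green's function, and that the self-consistent iteration converges to it geometrically. We give a short, self-contained proof of this theorem. We first factorize the screened interaction through a frequency-independent Hilbert--Schmidt operator, so that one application of Hardy's inequality controls the whole self-energy. We then conclude with a contraction estimate which is pointwise in the frequency. All the constants are explicit.
\end{abstract}

\tableofcontents

\section{Introduction}

The energies needed to add an electron to a molecule, or to remove one from it, can be read from the one-body Green's function $G$. A standard way of computing this function is Hedin's GW approximation~\cite{Hedin}. There, the self-energy is a product of $G$ with the screened Coulomb interaction $W$, and $G$ is recovered from the self-energy through the Dyson equation. In the $\GW^0$ scheme~\cite{vBH}, $W$ is frozen at its value in the random phase approximation (RPA), and only $G$ is iterated. It is convenient to write the equations on a vertical line of the complex frequency plane, where all the operators are regular~\cite{RGN}.

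\medskip

The mathematical theory of this scheme is due to Canc\`es, Gontier and Stoltz~\cite{CGS}. They put a coupling constant $\lambda$ in front of the self-energy, and proved that the equations are well-posed for small $\lambda$ (see~\cite[Section~4.3.2]{CGS}). We know of no other proof of this result. Their argument reaches the self-energy through a chain of estimates. The polarizability is shown to be bounded by means of the Kato--Seiler--Simon inequality, and is compared with the density by an operator inequality. This inequality is transferred to the screened interaction. It gives a trace-norm bound on $fW\overline f$, which is then extended to $gW\overline f$ by taking square roots. The exchange term is estimated separately, from pointwise bounds on the density matrix and on the density. A fixed point is finally obtained from a bound on the resolvent, a Lipschitz bound and a bound on the first iterate.

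\medskip

The aim of this article is to prove the same theorem more simply. We replace the above chain by one identity for the correlation part $W$ of the RPA interaction:
\[
g\,W(\omega)\,\overline f=-T_{\overline g}^*\,M(\omega)\,T_{\overline f}.
\]
The operator $T_f$ has the kernel $\phi_k(x)f(y)/|x-y|$, where the $\phi_k$ are the occupied orbitals, and its Hilbert--Schmidt norm is bounded by Hardy's inequality. The exchange operator is built from the same kernel. The screening and the frequency only enter $M(\omega)$, whose norm is bounded by inspection. For the nonlinear step, we take the ball whose radius is the $L^2$ norm of the non-interacting Green's function. Its invariance can then be read from the Neumann series, and a single pointwise inequality gives both the contraction in $L^2$ and the rate of convergence in $L^\infty$. No result of~\cite{CGS} is used. The constants we obtain depend only on the number of electrons, on the kinetic energy of the orbitals and on the distance from the chemical potential to the spectrum.

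\medskip

Several ingredients come from earlier work. The formulation of the problem, and the idea of applying Picard's theorem in an $L^2$ ball through the resolvent identity, are those of~\cite{CGS}. That article also observes that a Hilbert--Schmidt factorization makes a kernel product bounded~\cite[Section~2.4.1]{CGS}, an idea which goes back to Schur~\cite{Schur} for matrices, and the integral~\eqref{eq:HS} below, summed over $k$, appears at the end of its chain of estimates. Our factorization comes from the classical push-through identity~\cite{HS}. It amounts to solving the RPA equation in the space of particle-hole pairs, as in Casida's formalism~\cite{Casida}. Hardy's inequality was used by Dupuy and Thicke~\cite[Section~2.4]{DT} to show that the RPA correlation energy is well defined. Let us also mention that related Dyson equations have been solved without any smallness condition~\cite{HRS,Karpeshina}. These results rely on a fixed sign of the imaginary part, whereas the frequency integral of the $\GW^0$ equations couples the two half-planes.

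\medskip

Section~\ref{sec:tools} fixes the notation, and Section~\ref{sec:operators} defines the operators of the model. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\section{Setting the scene}
\label{sec:tools}

\subsection{Notation and classical inequalities}

We set $\cH_1=L^2(\R^3,\C)$, with a scalar product which is antilinear on the left. The symbol $\|\cdot\|$ stands for the norm of a vector or for the operator norm, and $\|\cdot\|_{\fS_2}$ for the Hilbert--Schmidt norm. A function on $\R^3$ is identified with the corresponding multiplication operator. We write $L^q_\omega$ for the Bochner space $L^q(\R,\cB(\cH_1))$ of frequency-dependent bounded operators.

Our estimates rest on two textbook facts. The first is Hardy's inequality~\cite[Section~X.2]{RS2}:
\begin{equation}\label{eq:Hardy}
\forall \phi\in H^1(\R^3),\quad \forall y\in\R^3,\qquad \int_{\R^3}\frac{|\phi(x)|^2}{|x-y|^2}\,\rd x\le 4\|\nabla\phi\|^2.
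\end{equation}
The second is the Cauchy--Schwarz inequality for traces~\cite[Chapter~2]{Simon}. If $X,Y$ are Hilbert--Schmidt operators from $\cH_1$ to a Hilbert space $\cK$, and if $A\in\cB(\cH_1)$ and $M\in\cB(\cK)$, then $X^*MY$ is trace-class and
\begin{equation}\label{eq:CS}
|\Tr(AX^*MY)|\le\|A\|\,\|M\|\,\|X\|_{\fS_2}\|Y\|_{\fS_2}.
\end{equation}

The Coulomb operator $\vc$ is the convolution by $|x|^{-1}$, and $\vc^{1/2}$ is the Fourier multiplier $\sqrt{4\pi}\,|\xi|^{-1}$. By Sobolev's inequality, $\vc^{1/2}$ is bounded from $\cH_1$ to $L^6(\R^3)$. Its adjoint, also written $\vc^{1/2}$, maps $L^{6/5}(\R^3)$ to $\cH_1$, and the composition of the two is $\vc$. These mapping properties only serve to give a meaning to the definitions.

\subsection{The kernel product}

The operator with formal kernel $A(x,y)B(y,x)$ is denoted by $A\odot B$. As in~\cite{CGS}, it is defined by
\begin{equation}\label{eq:odot}
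\forall f,g\in\cH_1,\qquad \langle f|A\odot B|g\rangle:=\Tr\big(A\,gB\overline f\big),
\end{equation}
provided the trace exists and is a bounded form in $(f,g)$. When $B$ maps $L^{6/5}(\R^3)$ to $L^6(\R^3)$, the operator $gB\overline f$ is the one given by the form $(\psi',\psi)\mapsto\int\overline{\psi'}\,g\,B(\overline f\psi)$ on $C_c^\infty(\R^3)$.

\section{Operators entering the $\GW^0$ equations}
\label{sec:operators}

\subsection{The non-interacting system}

Let $h_1$ be a self-adjoint operator on $\cH_1$ with domain $H^2(\R^3)$. We suppose that it is bounded below, commutes with complex conjugation, and has essential spectrum $[0,\infty)$. The Hartree Hamiltonian used in~\cite{CGS} is of this type. Denoting by $\varepsilon_1\le\varepsilon_2\le\cdots$ the min-max levels of $h_1$ and by $N\ge1$ the number of electrons, we work under the gap condition of~\cite[Section~3.4.1]{CGS}:
\[
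\boxed{\textbf{Hyp.:}\quad \varepsilon_1,\dots,\varepsilon_N\text{ are negative eigenvalues, and }\varepsilon_N<\varepsilon_{N+1}.}
\]
Let $\phi_1,\dots,\phi_N$ be associated real orthonormal eigenfunctions, $\gamma=\sum_{k=1}^N|\phi_k\rangle\langle\phi_k|$ and $Q=1-\gamma$. We fix a chemical potential $\mu_0\in(\varepsilon_N,\varepsilon_{N+1})$, and set
\[
d=\min(\mu_0-\varepsilon_N,\ \varepsilon_{N+1}-\mu_0),\qquad
\kappa=2\Big(\sum_{k=1}^N\|\nabla\phi_k\|^2\Big)^{1/2},
\]
\[
p(\omega)=\frac1{\sqrt{d^2+\omega^2}},\qquad r=\|p\|_{L^2(\R)}=\sqrt{\frac\pi d}.
\]
Green's functions are evaluated at $\mu_0+\ri\omega$, and response operators at $\ri\omega$. In both cases we only display the real variable $\omega$. The non-interacting Green's function thus reads
\[
G_0(\omega)=(\mu_0+\ri\omega-h_1)^{-1},\qquad\text{and}\qquad \|G_0(\omega)\|\le p(\omega)\le\frac1d.
\]
The exchange operator $K_x$ has the kernel $-\sum_{k=1}^N\phi_k(x)\phi_k(y)/|x-y|$.

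\subsection{The RPA polarizability and the screened interaction}

Let $\cK=\cH_1^N$. Since $\phi_k\in L^3(\R^3)$, the formula $Uf=(\phi_k\,\vc^{1/2}f)_{1\le k\le N}$ defines a bounded operator from $\cH_1$ to $\cK$. In this notation, the symmetrized irreducible polarizability is given by the Adler--Wiser formula~\cite{Adler,Wiser}
\begin{equation}\label{eq:P}
P(\omega)=-U^*D(\omega)U,\qquad D(\omega)=\bigoplus_{k=1}^N\frac{2(h_1-\varepsilon_k)}{(h_1-\varepsilon_k)^2+\omega^2}\,Q,
\end{equation}
where the fraction is taken on $\Ran Q$. On this subspace $h_1-\varepsilon_k\ge 2d$, so that $D$ is norm-continuous and
\begin{equation}\label{eq:D}
0\le D(\omega)\le\sup_{E\ge 2d}\frac{2E}{E^2+\omega^2}\le 2p(\omega).
\end{equation}
In particular $P(\omega)\le0$, and we can define the correlation part of the screened interaction by
\begin{equation}\label{eq:W}
W(\omega)=\vc^{1/2}\Big[(1-P(\omega))^{-1}-1\Big]\vc^{1/2}\ :\ L^{6/5}(\R^3)\to L^6(\R^3).
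\end{equation}

\begin{remark}[Agreement with the definition in the time domain]
In~\cite[Section~4.2.1]{CGS}, the polarizability is introduced through the following form in $f,g\in L^6(\R^3)$:
\[
-\ri\Tr\big(Q\re^{-\ri\tau h_1}\,g\,\gamma\re^{\ri\tau h_1}\,\overline f\big)\quad(\tau>0),\qquad
-\ri\Tr\big(\overline f\,\gamma\re^{-\ri\tau h_1}\,g\,Q\re^{\ri\tau h_1}\big)\quad(\tau<0).
\]
These are traces of finite-rank operators. As $h_1$ and the $\phi_k$ are real, both are equal to
\[
-\ri\sum_{k=1}^N\big\langle\phi_kf\big|Q\re^{-\ri|\tau|(h_1-\varepsilon_k)}\big|\phi_kg\big\rangle .
\]
Integration against $\re^{\ri z\tau}$ over $\pm\tau>0$, for $\pm\operatorname{Im}z>0$, turns $-\ri Q\re^{-\ri|\tau|(h_1-\varepsilon_k)}$ into $(\pm z-h_1+\varepsilon_k)^{-1}Q$. Both resolvents extend analytically to the whole imaginary axis. Adding them at $z=\ri\omega$, and replacing $f,g$ by $\vc^{1/2}f,\vc^{1/2}g$, gives~\eqref{eq:P}. The operators $P(\omega)$ and $W(\omega)$ are therefore those denoted by $\widetilde{P^0_{\rm sym}}(\ri\omega)$ and $\widetilde{W_c^0}(\ri\omega)$ in~\cite{CGS}.
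\end{remark}

\section{The $\GW^0$ approximation at small coupling}
\label{sec:results}

\subsection{A factorization of the screened interaction}

For $f\in\cH_1$, let $T_f:\cH_1\to\cK$ be the integral operator defined by
\[
(T_f\psi)_k(x)=\phi_k(x)\int_{\R^3}\frac{f(y)\psi(y)}{|x-y|}\,\rd y,\qquad 1\le k\le N.
\]
The next lemma contains all that we need to know about the interaction (see Section~\ref{proof:lemma} for the proof).

\begin{lemma}[Factorization]\label{lem:factor}
It holds $\|T_f\|_{\fS_2}\le\kappa\|f\|$ for all $f\in\cH_1$, and $\|K_x\|\le\kappa\sqrt N$. Moreover, there is a norm-continuous map $M:\R\to\cB(\cK)$ such that $\|M(\omega)\|\le2p(\omega)$ and
\begin{equation}\label{eq:factor}
\forall f,g\in\cH_1,\qquad g\,W(\omega)\,\overline f=-T_{\overline g}^*\,M(\omega)\,T_{\overline f}.
\end{equation}
\end{lemma}

\subsection{Well-posedness of the $\GW^0_\lambda$ equations}

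\begin{definition}[The $\GW^0_\lambda$ equations]
For $G\in L^2_\omega$ and $\lambda\ge0$, set
\begin{align}
\fs[G](\omega)&=K_x-\frac1{2\pi}\int_\R G(\omega+\omega')\odot W(\omega')\,\rd\omega',\label{eq:s}\\
F_\lambda[G](\omega)&=\big(\mu_0+\ri\omega-h_1-\lambda\,\fs[G](\omega)\big)^{-1}.\label{eq:F}
\end{align}
We say that $G$ solves the $\GW^0_\lambda$ equations if the inverse in~\eqref{eq:F} exists and $G=F_\lambda[G]$.
\end{definition}

The map $F_\lambda$ is written $\mathfrak g_\lambda\circ\fs$ in~\cite{CGS}. The following consequence of Lemma~\ref{lem:factor}, proved in Section~\ref{proof:prop}, shows that the self-energy~\eqref{eq:s} makes sense.

\begin{proposition}[Bound on the self-energy]\label{prop:s}
For all $G\in L^2_\omega$, the function $\fs[G]$ is well defined and continuous from $\R$ to $\cB(\cH_1)$. The map $G\mapsto\fs[G]-K_x$ is linear, and
\begin{equation}\label{eq:sbound}
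\forall\omega\in\R,\qquad\|\fs[G](\omega)-K_x\|\le\frac{\kappa^2}{d\,r}\,\|G\|_{L^2_\omega}.
\end{equation}
\end{proposition}

We can now state the theorem of Canc\`es, Gontier and Stoltz, with explicit constants (see Section~\ref{proof:theorem} for the proof).

\begin{theorem}\label{th:main}
Let
\[
\lambda_*=\frac{d^2}{2\kappa\,(d\sqrt N+2\kappa)},\qquad
\fB=\big\{G\in L^2_\omega\ \big|\ \|G-G_0\|_{L^2_\omega}\le r\big\}.
\]
For $0\le\lambda\le\lambda_*$, the number $\alpha=4\lambda\kappa^2/d^2$ is at most $2\kappa/(d\sqrt N+2\kappa)<1$, and the following assertions hold.
\begin{enumerate}
\item[(i)] The $\GW^0_\lambda$ equations have exactly one solution $G^\lambda$ in $\fB$. It is continuous, and $\|G^\lambda(\omega)\|\le2p(\omega)$, so that $G^\lambda\in L^q_\omega$ for all $1<q\le\infty$.
\item[(ii)] For every $\omega\in\R$, the operator $G^\lambda(\omega)$ is a bijection from $\cH_1$ onto $H^2(\R^3)$. The difference $G^\lambda(\omega)^{-1}-G_0(\omega)^{-1}$ extends to a bounded operator on $\cH_1$, and
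\[
\big\|(G^\lambda)^{-1}-G_0^{-1}\big\|_{L^\infty_\omega}\le\frac d2.
\]
\item[(iii)] The iterates $F_\lambda^n[G_0]$ are well defined, and $\|G^\lambda(\omega)-F_\lambda^n[G_0](\omega)\|\le\alpha^np(\omega)$ for all $n\ge0$ and $\omega\in\R$. In particular,
\[
\big\|G^\lambda-F_\lambda^n[G_0]\big\|_{L^\infty_\omega}\le\frac{\alpha^n}{d}.
\]
\end{enumerate}
\end{theorem}

\section{Conclusion}

The well-posedness of the $\GW^0$ equations at small coupling follows from the factorization~\eqref{eq:factor}, Hardy's inequality and a Neumann series. The argument also tells how small the coupling has to be. The physical value $\lambda=1$ is covered as soon as $d\ge(\sqrt N+\sqrt{N+4})\,\kappa$. This is a strong condition on the gap, and we make no claim about $\lambda=1$ when it fails.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:factor}}
\label{proof:lemma}

Let $T_{f,k}$ be the $k$-th component of $T_f$. Integrating first in $x$ and using~\eqref{eq:Hardy}, we get
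\begin{equation}\label{eq:HS}
\|T_{f,k}\|_{\fS_2}^2=\int_{\R^3}\int_{\R^3}\frac{\phi_k(x)^2\,|f(y)|^2}{|x-y|^2}\,\rd x\,\rd y\le4\|\nabla\phi_k\|^2\|f\|^2.
\end{equation}
Summing over $k$ gives $\|T_f\|_{\fS_2}\le\kappa\|f\|$. Since $K_x=-\sum_kT_{\phi_k,k}$, we also get $\|K_x\|\le\sum_k2\|\nabla\phi_k\|\le\kappa\sqrt N$.

Let $S=D^{1/2}U$, where we omit the variable $\omega$, so that $P=-S^*S$. From $(1+S^*S)S^*=S^*(1+SS^*)$, we obtain
\[
(1-P)^{-1}-1=-(1+S^*S)^{-1}S^*S=-S^*(1+SS^*)^{-1}S=-U^*MU,
\]
with
\[
M:=D^{1/2}(1+SS^*)^{-1}D^{1/2}.
\]
This operator is norm-continuous in $\omega$ because $D$ is, and $\|M\|\le\|D\|\le2p$ by~\eqref{eq:D}. Finally, for $\psi,\psi'\in C_c^\infty(\R^3)$, we have $U\vc^{1/2}(f\psi)=\big(\phi_k\,\vc(f\psi)\big)_k=T_f\psi$, so that~\eqref{eq:W} gives
\[
\int_{\R^3}\overline{\psi'}\,g\,W(\overline f\psi)
=-\big\langle U\vc^{1/2}(\overline g\psi')\,\big|\,M\,\big|\,U\vc^{1/2}(\overline f\psi)\big\rangle
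=-\big\langle T_{\overline g}\psi'\,\big|\,M\,\big|\,T_{\overline f}\psi\big\rangle .
\]
This is~\eqref{eq:factor}. \qed

\subsection{Proof of Proposition~\ref{prop:s}}
\label{proof:prop}

Let $A\in\cB(\cH_1)$. By~\eqref{eq:odot} and~\eqref{eq:factor}, $\langle f|A\odot W(\omega')|g\rangle=-\Tr\big(AT_{\overline g}^*M(\omega')T_{\overline f}\big)$. By~\eqref{eq:CS}, this form defines a bounded operator, which is bilinear in $(A,M(\omega'))$ and satisfies
\[
\|A\odot W(\omega')\|\le\kappa^2\|A\|\,\|M(\omega')\|\le2\kappa^2p(\omega')\,\|A\|.
\]
As $M$ is continuous, the integrand in~\eqref{eq:s} is measurable, and the Cauchy--Schwarz inequality gives
\[
\frac1{2\pi}\int_\R\|G(\omega+\omega')\odot W(\omega')\|\,\rd\omega'\le\frac{\kappa^2r}{\pi}\,\|G\|_{L^2_\omega}=\frac{\kappa^2}{d\,r}\,\|G\|_{L^2_\omega}.
\]
This proves~\eqref{eq:sbound}, and linearity is clear. Applying~\eqref{eq:sbound} to $G(\cdot+\eta)-G$ shows that $\fs[G]$ is continuous, since translations are continuous in $L^2_\omega$. \qed

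\subsection{Proof of Theorem~\ref{th:main}}
\label{proof:theorem}

The bound on $\alpha$ is the inequality $\lambda\le\lambda_*$. Let $G\in\fB$. Then $\|G\|_{L^2_\omega}\le2r$, so that, for all $\omega$,
\begin{equation}\label{eq:small}
\lambda\,\|\fs[G](\omega)\|\le\lambda_*\Big(\kappa\sqrt N+\frac{2\kappa^2}d\Big)=\frac d2 .
\end{equation}
The operator $X=\lambda\,\fs[G](\omega)\,G_0(\omega)$ therefore has norm at most $1/2$. Hence
\[
\mu_0+\ri\omega-h_1-\lambda\,\fs[G](\omega)=(1-X)(\mu_0+\ri\omega-h_1)
\]
is a bijection from $H^2(\R^3)$ onto $\cH_1$, with inverse $F_\lambda[G](\omega)=G_0(\omega)\sum_{j\ge0}X^j$. This inverse is continuous in $\omega$, and
\begin{equation}\label{eq:ball}
\|F_\lambda[G](\omega)\|\le2p(\omega),\qquad\|F_\lambda[G](\omega)-G_0(\omega)\|\le p(\omega).
\end{equation}
Since $\|p\|_{L^2}=r$, the map $F_\lambda$ sends $\fB$ into itself.

For $G,G'\in\fB$, the resolvent identity reads $F_\lambda[G]-F_\lambda[G']=\lambda F_\lambda[G]\,\big(\fs[G]-\fs[G']\big)\,F_\lambda[G']$. With~\eqref{eq:sbound}, \eqref{eq:ball} and $p\le1/d$, it gives
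\begin{equation}\label{eq:contraction}
\|F_\lambda[G](\omega)-F_\lambda[G'](\omega)\|\le4\lambda\,p(\omega)^2\,\frac{\kappa^2}{d\,r}\,\|G-G'\|_{L^2_\omega}\le\alpha\,\frac{p(\omega)}r\,\|G-G'\|_{L^2_\omega}.
\end{equation}
Taking the $L^2$ norm in $\omega$, we see that $F_\lambda$ is an $\alpha$-contraction of the closed ball $\fB$. By Picard's theorem, it has a unique fixed point $G^\lambda$ in $\fB$, and $\|G^\lambda-F_\lambda^n[G_0]\|_{L^2_\omega}\le\alpha^nr$ for all $n\ge0$.

Together with~\eqref{eq:ball}, this proves~(i). Assertion~(ii) follows from~\eqref{eq:small}, because $G^\lambda(\omega)^{-1}-G_0(\omega)^{-1}=-\lambda\,\fs[G^\lambda](\omega)$ on $H^2(\R^3)$. Assertion~(iii) is~\eqref{eq:ball} when $n=0$, and is~\eqref{eq:contraction} with $G=G^\lambda$ and $G'=F_\lambda^{n-1}[G_0]$ when $n\ge1$. \qed

\begin{thebibliography}{99}

\bibitem{Adler} S.~L. Adler. Quantum theory of the dielectric constant in real solids. \emph{Phys. Rev.}, 126:413--420, 1962.

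\bibitem{vBH} U.~von Barth and B.~Holm. Self-consistent $GW_0$ results for the electron gas: fixed screened potential $W_0$ within the random-phase approximation. \emph{Phys. Rev. B}, 54:8411--8419, 1996.

\bibitem{CGS} \'E.~Canc\`es, D.~Gontier and G.~Stoltz. A mathematical analysis of the $\GW^0$ method for computing electronic excited energies of molecules. \emph{Rev. Math. Phys.}, 28(4):1650008, 2016. Section numbers refer to arXiv:1506.01737.

\bibitem{Casida} M.~E. Casida. Time-dependent density functional response theory for molecules. In \emph{Recent Advances in Density Functional Methods, Part~I}, pages 155--192. World Scientific, 1995.

\bibitem{DT} M.-S. Dupuy and K.~Thicke. Dissociation limit of the H$_2$ molecule in the particle-hole random phase approximation. arXiv:2210.04593, 2022.

\bibitem{Hedin} L.~Hedin. New method for calculating the one-particle Green's function with application to the electron-gas problem. \emph{Phys. Rev.}, 139:A796--A823, 1965.

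\bibitem{HRS} J.~W. Helton, R.~Rashidi Far and R.~Speicher. Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. \emph{Int. Math. Res. Not.}, 2007:rnm086, 2007.

\bibitem{HS} H.~V. Henderson and S.~R. Searle. On deriving the inverse of a sum of matrices. \emph{SIAM Rev.}, 23:53--60, 1981.

\bibitem{Karpeshina} Yu.~Karpeshina. Dyson equations: existence and estimates for the self-energy. arXiv:2611.39107, 2026.

\bibitem{RS2} M.~Reed and B.~Simon. \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}. Academic Press, 1975.

\bibitem{RGN} H.~N. Rojas, R.~W. Godby and R.~J. Needs. Space-time method for ab initio calculations of self-energies and dielectric response functions of solids. \emph{Phys. Rev. Lett.}, 74:1827--1830, 1995.

\bibitem{Schur} I.~Schur. Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit unendlich vielen Ver\"anderlichen. \emph{J. Reine Angew. Math.}, 140:1--28, 1911.

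\bibitem{Simon} B.~Simon. \emph{Trace Ideals and Their Applications}. American Mathematical Society, second edition, 2005.

\bibitem{Wiser} N.~Wiser. Dielectric constant with local field effects included. \emph{Phys. Rev.}, 129:62--69, 1963.

\end{thebibliography}

\end{document}
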